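\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{\Large\bf Level ratios of a bouncing particle,\\ from free fall to the infinite square well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A quantum particle held against a mirror by gravity is now a laboratory system. Cold cesium atoms have been made to rebound repeatedly from an evanescent light wave \cite{Aminoff}. With ultracold neutrons the lowest bound state has been detected \cite{Nesv}, and transitions between levels have been driven resonantly \cite{Jenke}. This makes it natural to ask what the first few levels reveal about the force that binds the particle.

For a uniform field the levels are $E_n=(m\hbar^2g^2/2)^{1/3}\lambda_n$, where $-\lambda_n$ is the $n$th zero of the Airy function. From the asymptotic form of that function Sulistiono \cite{Sul} derived
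\begin{equation}
E_n\approx\Bigl[\tfrac98\pi^2\bigl(n-\tfrac14\bigr)^2m\hbar^2g^2\Bigr]^{1/3}.
\label{old}
\end{equation}
That note contrasts the law $n^{2/3}$ with the limiting law $n^2$ of the square well \cite{Nieto}, and attributes the difference to the slower climb of the potential. The accuracy of Eq.~(\ref{old}) is well understood: Nemes \cite{Nemes} proved the conjecture of Fabijonas and Olver that the full asymptotic series envelops every $\lambda_n$. The comparison between different rates of climb, however, does not follow from such expansions at finite $n$.

The rigorous bounds on all level ratios that we know of take the square well as their reference. Ashbaugh and Benguria \cite{AB} proved $E_n/E_1\le n^2$ for nonnegative potentials on an interval. Horv\'ath and Kiss \cite{HK} proved $E_n/E_k\le n^2/k^2$ for $n>k$ when the potential is also a single well. These bounds do not distinguish a slowly rising potential from a steep one. A comparison with other reference potentials is available for the two lowest levels \cite{BL}. Hall's envelope theory \cite{Hall,HallK} treats convex and concave functions of a power, but it bounds one level at a time and gives monotonicity in the exponent for quantities attached to a single level.

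In this paper we obtain the sharp bound on every ratio with any positive power as the reference. We measure the height $z=z_0x$ in an arbitrary unit $z_0$ and energies in the unit $\hbar^2/2mz_0^2$. The levels $E_1<E_2<\dots$ are then the eigenvalues of
\begin{equation}
-\psi''+V(x)\psi=E\psi\quad(x>0),\qquad\psi(0)=0.
\label{schr}
\end{equation}
Fix $p>0$ and write
\begin{equation}
V(x)=f(W(x)),\qquad W(x)=x^p,
\label{pot}
\end{equation}
where $f$ is continuous, nondecreasing and unbounded on $[0,\infty)$, and $f(0)=0$. Let $\varepsilon_n(p)$ be the levels for $V=W$, so that $\varepsilon_n(1)=\lambda_n$ and $\varepsilon_n(2)=4n-1$. By scaling, the levels for $V=cW$ are $c^{2/(p+2)}\varepsilon_n(p)$. Our result is the following.

{\em If $f$ is not linear, then for all $n>k\ge1$}
\begin{equation}
\begin{aligned}
\frac{E_n}{E_k}&>\frac{\varepsilon_n(p)}{\varepsilon_k(p)}&&\text{\em when $f$ is convex,}\\[2pt]
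\frac{E_n}{E_k}&<\frac{\varepsilon_n(p)}{\varepsilon_k(p)}&&\text{\em when $f$ is concave.}
\end{aligned}
\label{main}
\end{equation}
{\em The same inequalities hold between the complete spectra of $V(|x|)$ and $|x|^p$ on the whole line.}

The proof has two parts. We first establish a monotonicity property of the pure power, Eq.~(\ref{key}). We then use it to derive an exact quantization rule for $V$, Eq.~(\ref{rule}), with a coupling constant that is monotone in the energy. Primes on functions of $x$ denote $\partial/\partial x$, and dots denote $\partial/\partial E$. We use Sturm's oscillation and comparison theorems, and the following standard facts. For a potential tending to $+\infty$, the decaying solution at any real energy is unique up to a factor. Locally it can be chosen analytic in $E$, and then it, its $x$ derivative and their $E$ derivatives decay exponentially, locally uniformly in $E$.

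\medskip
Let $\phi(x,E)$ be the decaying solution of $\phi''+q\phi=0$, where $q=E-W$. No condition is imposed at the mirror. We introduce the mass and the averages above the height $x$,
\[
I=\int_x^\infty\!\phi^2dy,\qquad
\av{F}_x=\frac1I\int_x^\infty\! F(y)\phi^2dy,
\]
and the quantities
\begin{gather*}
R=\av{W}_x-W(x)>0,\qquad\eta=\av{W'}_x>0,\\
\rho=\phi^2/I,\qquad\sigma=\phi\phi'/I,\qquad u=\phi'/\phi.
\end{gather*}
These five do not depend on the normalization of $\phi$. The property we need is that {\em the mean potential energy above any fixed height increases with the energy:}
\begin{equation}
\dot R(x,E)>0\qquad(x\ge0,\ E\in\mathbb R,\ p>0).
\label{key}
\end{equation}

We begin with some identities. The equation for $\phi$ gives $(\phi\dot\phi'-\phi'\dot\phi)'=-\phi^2$, so $\phi\dot\phi'-\phi'\dot\phi=I$. Hence
\begin{equation}
\begin{aligned}
\dot u&=1/\rho,&\dot\sigma&=1+u\dot\rho&&\text{if }\phi\ne0,\\
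\dot\rho&=0,&\dot\sigma&=-1&&\text{if }\phi=0.
\end{aligned}
\label{wron}
\end{equation}
Differentiating the definitions in $x$ gives
\begin{equation}
\begin{gathered}
R'=\rho R-W',\qquad\eta'=\rho(\eta-W'),\\
\rho'=\rho(2u+\rho).
\end{gathered}
\label{odes}
\end{equation}
Since $(\phi'^2+q\phi^2)'=-W'\phi^2$, we have $I\eta=\phi'^2+q\phi^2$. Where $\phi\ne0$ we put $\kappa=u^2+q$. Then $\kappa>0$ and
\begin{equation}
\eta=\kappa\rho,\qquad\dot\eta=\kappa\dot\rho+2u+\rho.
\label{eta}
\end{equation}
Finally, differentiate
\[
x^s(\phi'^2+q\phi^2)-sx^{s-1}\phi\phi'+\tfrac12s(s-1)x^{s-2}\phi^2
\]
and integrate from $x>0$ to infinity. This yields the hypervirial relation \cite{Hirsch} with its boundary terms,
\begin{align}
&(p+2s)\av{y^{p+s-1}}_x-2sE\av{y^{s-1}}_x\nonumber\\
&\qquad-\tfrac12s(s-1)(s-2)\av{y^{s-3}}_x\nonumber\\
&\quad=x^s\eta-sx^{s-1}\sigma+\tfrac12s(s-1)x^{s-2}\rho.
\label{hyper}
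\end{align}
The case $s=1$ holds at $x=0$ as well, and its energy derivative is
\begin{equation}
(p+2)\dot R=2+x\dot\eta-\dot\sigma.
\label{virial}
\end{equation}

If $\phi$ has no zero in $[x,\infty)$, then $\dot\phi/\phi$ increases strictly there, because its derivative is $\dot u>0$. As $\dot R$ is twice the covariance of $W$ and $\dot\phi/\phi$ in the average $\av{\cdot}_x$, it is positive. The zeros of $\phi$ lie in the region $W<E$, so the closed set where $\dot R\le0$ is contained in $0\le x^p<E$.

Suppose that Eq.~(\ref{key}) is false. This set then has a point $(a,E)$ of least energy. At that energy, by continuity,
\begin{equation}
\dot R(x)\ge0\ \text{ for all }x\ge0,\qquad\dot R(a)=0.
\label{touch}
\end{equation}
Moreover $\phi$ has a last zero $b\ge a$. We have $q>0$ on $[a,b]$ and $\int_b^\infty q\phi^2=\int_b^\infty\phi'^2>0$. With $X=E^{1/p}$ this gives
\begin{equation}
a<X,\qquad\av{y^p}_a<X^p.
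\label{inside}
\end{equation}
By Eq.~(\ref{odes}), $\dot R'=\rho\dot R+R\dot\rho$. Thus $\dot\rho(a)=0$ if $a>0$, and $\dot\rho(a)\ge0$ if $a=0$. In the first case Eqs.~(\ref{wron}) and (\ref{virial}) give, at $x=a>0$,
\begin{equation}
\dot\rho=0,\qquad\dot\sigma=\pm1,\qquad a\dot\eta=-\beta,
\label{interior}
\end{equation}
where $\beta=2-\dot\sigma$ equals $1$ or $3$. In the second case they give $\dot\sigma=2$, so $\phi(0)\ne0$ and $u\dot\rho=1$. Together with Eq.~(\ref{eta}) this shows that, at $x=a=0$,
\begin{equation}
\dot\rho=1/u>0,\qquad\dot\eta>0.
\label{edge}
\end{equation}

To use the first condition in Eq.~(\ref{touch}), normalize $\phi$ so that $I(a)=1$ at all nearby energies, and put $Y=RI$. Then $Y'=-W'I$ and $\dot I(a)=\dot Y(a)=0$. Also $(\dot Y/Y)'=W'\dot R/R^2\ge0$, so $\dot Y\ge0$ on $[a,\infty)$. Two integrations by parts give
\begin{equation}
\begin{gathered}
\frac{\partial}{\partial E}\av{y^\alpha}_a=\alpha(\alpha-p)M_\alpha,\\
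M_\alpha=\frac1p\int_a^\infty y^{\alpha-p-1}\dot Y\,dy\ge0.
\end{gathered}
\label{moments}
\end{equation}
This holds for every real $\alpha$ if $a>0$. If $a=0$ it holds for $\alpha>-1$, since $\dot I=O(y)$ and $\dot Y=O(y^{p+1})$ at the origin. In particular,
\begin{equation}
\dot\eta(a)=p(1-p)M_{p-1}.
\label{sign}
\end{equation}
This contradicts Eq.~(\ref{interior}) when $p\le1$, and Eq.~(\ref{edge}) when $p\ge1$. For $p=1$ nothing more is needed. For every other exponent one possibility remains, and it requires a quantitative estimate.

\medskip
Consider first $p>1$ and $a>0$. Equations (\ref{interior}) and (\ref{sign}) give
\begin{equation}
M_p\ge aM_{p-1}=\frac{\beta}{p(p-1)}.
\label{Mp}
\end{equation}
Differentiate Eq.~(\ref{hyper}) in $E$ at $x=a$, and insert Eqs.~(\ref{interior}) and (\ref{moments}). The result is
\[
L_s=2s\av{y^{s-1}}_a-(\beta+s\dot\sigma)a^{s-1},
\]
where
\begin{align*}
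L_s={}&(p+2s)(p+s-1)(s-1)M_{p+s-1}\\
&+2s(s-1)(p+1-s)EM_{s-1}\\
&+\tfrac12s(s-1)(s-2)(s-3)(p+3-s)M_{s-3}.
\end{align*}
For $1<s\le p+1$, Eq.~(\ref{inside}) and Jensen's inequality give $\av{y^{s-1}}_a<X^{s-1}$. Hence $L_s<2sX^{s-1}$ if $\beta=1$, and $L_s<3sX^{s-1}$ if $\beta=3$. In both cases
\begin{equation}
L_s<2s\beta X^{s-1}.
\label{upper}
\end{equation}

If $1<p\le4$, take $s=2$. In this range $(p+4)(p+1)\ge4(p-1)^2$. The weighted inequality of the means gives $(p-1)y^{p+1}+X^py\ge pXy^p$. Therefore
\begin{align*}
L_2&=(p+4)(p+1)M_{p+1}+4(p-1)X^pM_1\\
&\ge4p(p-1)XM_p\ge4\beta X,
\end{align*}
which contradicts Eq.~(\ref{upper}).

If $p>4$, take $s=1+p/2$. The last term of $L_s$ is nonnegative, and the inequality of the means gives
\begin{align*}
L_s&\ge\tfrac32p^2(p+1)M_{3p/2}+\tfrac14p^2(p+2)EM_{p/2}\\
&\ge p^2\sqrt{\tfrac32(p+1)(p+2)E}\;M_p\\
&>\beta(p+2)\sqrt E=2s\beta X^{s-1}.
\end{align*}
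The last line uses Eq.~(\ref{Mp}) and $\frac32(p+1)>p+2$. This again contradicts Eq.~(\ref{upper}).

\medskip
Consider next $0<p<1$ and $a=0$. Here we need an upper bound for $\dot\eta$. From $\tanh(t/2)\le t/2$ we have, for $t\ge0$,
\begin{equation}
(1-e^{-t})^2\le\frac{4t^2}{(2+t)^2}\le\min\Bigl\{\frac t2,\frac{t^2}{1+t}\Bigr\}.
\label{elem}
\end{equation}
Let $x>0$ and $\phi(x)\ne0$. An integration by parts gives $q-R=u\rho+I^{-1}\int_x^\infty\phi'^2$. The Schwarz inequality, applied to $\phi^2=-2\int_x^\infty\phi\phi'$, shows that the last term is at least $\rho^2/4$. Thus $\kappa-R\ge(u+\rho/2)^2\ge0$. Since $W'$ is a decreasing convex function of $W$, Jensen's inequality gives
\begin{equation}
\begin{gathered}
1\ge\frac{\eta}{W'}\ge\Bigl(1+\frac RW\Bigr)^{-(1-p)/p}\ge e^{-t},\\
t=\frac{(1-p)\kappa}{xW'}.
\end{gathered}
\label{jensen}
\end{equation}
By Eq.~(\ref{elem}), $2(W'-\eta)^2\le tW'^2=-\kappa W''$. In a form that extends by continuity to the zeros of $\phi$, this reads
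\begin{equation}
W''+2(W'-\eta)^2\rho/\eta\le0.
\label{bracket}
\end{equation}

Now put $D=I(W'-\eta)$. Equations (\ref{odes}) and (\ref{eta}) give
\[
D'=IW'',\quad(I\dot\eta)'=-D\dot\rho,\quad\rho\dot\eta-\eta\dot\rho=\rho'.
\]
It follows that $(I\dot\eta/\eta)'=D\rho'/\eta^2$, and hence that
\[
\Bigl(\frac{I\dot\eta}{\eta}-\frac{D\rho}{\eta^2}\Bigr)'
=-\frac{\phi^2}{\eta^2}\Bigl[W''+\frac{2(W'-\eta)^2\rho}{\eta}\Bigr].
\]
By Eq.~(\ref{bracket}) the function in parentheses is nondecreasing. It equals
\[
\frac{1}{\eta}\frac{\partial(I\eta)}{\partial E}-\dot I-\frac{\phi^2(W'-\eta)}{\eta^2}.
\]
For large $x$ we have $u\le-1$, so $I(x+1)\le e^{-2}I(x)$ and $\eta\ge(1-e^{-2})W'(x+1)$. Thus $1/\eta$ grows at most like a power, and the function tends to zero at infinity. It is therefore nonpositive, which is the required bound:
\begin{equation}
\dot\eta\le(W'-\eta)\rho/\eta\qquad(x>0).
\label{etabound}
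\end{equation}

By Eq.~(\ref{edge}) we may take $\phi(0)>0$ and $\phi'(0)>0$. Let $x_1$ be the first zero of $\phi'$, and let the subscript $1$ denote values there. We have $\kappa_1=q_1>0$ and $\rho_1=\eta_1/q_1$, so Eqs.~(\ref{eta}) and (\ref{etabound}) give $q_1^2\dot\rho_1\le W_1'-2\eta_1$. Put $v=q_1/(x_1W_1')$. Equation (\ref{jensen}) implies $\eta_1\ge e^{-v}W_1'$, and Eq.~(\ref{elem}) implies
\[
1-2e^{-v}<(1-e^{-v})^2\le v^2/(1+v).
\]
Combining these, we find
\begin{equation}
\dot\rho_1<\frac{1}{x_1(q_1+x_1W_1')}.
\label{rhoup}
\end{equation}
On the other hand, Eqs.~(\ref{wron}) and (\ref{odes}) give $(\dot\rho/\phi^2)'=2(1+\rho\dot\rho)/\phi^2$ on $[0,x_1]$. The function $\dot\rho/\phi^2$ starts at the positive value $1/[\phi(0)\phi'(0)]$, so it increases. As $\phi$ also increases on this interval, $\dot\rho_1\ge\phi_1/\phi'(0)$. But
\[
\phi'(0)=\int_0^{x_1}\!q\phi\,dy\le\phi_1x_1\Bigl(q_1+\frac{x_1W_1'}{p+1}\Bigr).
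\]
This contradicts Eq.~(\ref{rhoup}) and completes the proof of Eq.~(\ref{key}).

\medskip
We now turn to the potential (\ref{pot}), with $f$ convex or concave. As in Ref.~\cite{HK}, we study the energy derivative of a Pr\"ufer angle. Our comparison potentials are affine functions of $W$, as in envelope theory \cite{Hall}. We choose their slope by matching the phase of the wave function at each height, instead of by tangency.

Fix $E>0$, put $K=E-V$, and let $\psi$ be the decaying solution of $\psi''+K\psi=0$. Write $\psi=r\cos\theta$ and $\psi'=r\sin\theta$, with $\theta$ continuous and $-\pi/2<\theta<0$ for large $x$. Then
\begin{equation}
\begin{gathered}
\theta'=-K\cos^2\theta-\sin^2\theta,\\
(r^2)'=(1-K)r^2\sin2\theta,\\
r^2\dot\theta=J\equiv\int_x^\infty\psi^2dy.
\end{gathered}
\label{prufer}
\end{equation}
Let $\Theta(x,\cE,c)$ be the same angle for the potential $cW$ at the energy $\cE$. Let $R(x,\cE,c)$ denote $\av{W}_x-W(x)$ for that problem. Writing partial derivatives as subscripts, we obtain from the Wronskian identity
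\begin{equation}
N\equiv\Theta_{\cE}>0,\qquad\Theta_c=-(W+R)N.
\label{partials}
\end{equation}
A rescaling of $x$ reduces any $c>0$ to $c=1$, so Eq.~(\ref{key}) gives $R_{\cE}>0$.

For each $x\ge0$ we define $c(x)>0$ and $\cE(x)$ by
\begin{equation}
\cE-cW(x)=K(x),\qquad\Theta(x,\cE,c)=\theta(x).
\label{match}
\end{equation}
These equations have exactly one solution. Along the line given by the first, $d\Theta/dc=-RN<0$. Comparison with constant potentials shows that $\Theta\to-\pi/2$ as $c\to\infty$. As $c\to0$, it shows that $\Theta\to+\infty$ if $K>0$, and $\Theta\to-\arctan\sqrt{-K}$ if $K\le0$. The angle $\theta(x)$ lies strictly between these limits. Indeed, $\theta'=-1$ at the value $-\pi/2$, so $\theta$ never reaches that value. For $K\le0$ the upper inequality follows by comparison, because $V$ is nondecreasing and unbounded. By the implicit function theorem, $c$ and $\cE$ are continuous for $x\ge0$ and locally Lipschitz for $x>0$.

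At a matched point, $\Theta_x=\theta'$ by Eq.~(\ref{prufer}). Differentiating Eq.~(\ref{match}) therefore gives, almost everywhere,
\begin{equation}
\cE'=(W+R)c',\qquad Rc'=\Bigl(c-\frac{df}{dW}\Bigr)W'.
\label{flow}
\end{equation}
Suppose that $f$ is convex. If $c(x)<df/dW$ at some point, then
\[
V(y)-V(x)>c(x)[W(y)-W(x)]
\]
for all $y>x$. Sturm comparison would give $\theta(x)<\Theta$, contrary to Eq.~(\ref{match}). Hence $c'\ge0$ almost everywhere. For concave $f$ the same argument gives $c'\le0$. In either case Eq.~(\ref{flow}) shows that $c$ is constant only if $f$ is linear.

Next we compare the energy derivatives of the two angles through
\[
\Delta(x)=r^2N(x,\cE(x),c(x))-J.
\]
From the equation for $\Theta$ and from Eq.~(\ref{partials}),
\begin{align*}
N_x&=-\cos^2\theta+(K-1)N\sin2\theta,\\
N_c&=-(W+R)N_{\cE}-NR_{\cE}.
\end{align*}
With Eqs.~(\ref{prufer}) and (\ref{flow}), all terms of $\Delta'$ cancel except one:
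\[
\Delta'=-r^2NR_{\cE}\,c'.
\]
The quantity $r^2N$ is the mass above $x$ of the comparison solution that has the same value and slope as $\psi$ at $x$. Once $K(x)\le-1$, that solution decays at least as fast as $e^{-(y-x)}$, so $r^2N\le\psi(x)^2/2$. Thus $\Delta\to0$ at infinity, and
\begin{equation}
\Delta(0)=\int_0^\infty r^2NR_{\cE}\,c'\,dx.
\label{delta}
\end{equation}
For nonlinear $f$ this is positive in the convex case and negative in the concave case.

At the mirror $V=W=0$, so $\cE(0)=E$. Let $\gamma(E)$ be the value of $c(0)$ at the energy $E$. Differentiating $\Theta(0,E,\gamma(E))=\theta(0,E)$ gives
\begin{equation}
\frac{d\gamma}{dE}=\frac{\Delta}{r^2RN}\bigg|_{x=0}.
\label{run}
\end{equation}
The $n$th level of Eq.~(\ref{schr}) is characterized by $\theta(0,E_n)=(n-\frac12)\pi$. It is therefore also the $n$th level of the potential $\gamma(E_n)W$, and we arrive at the exact quantization rule
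\begin{equation}
E_n=\gamma(E_n)^{2/(p+2)}\,\varepsilon_n(p).
\label{rule}
\end{equation}
By Eqs.~(\ref{delta}) and (\ref{run}), $\gamma$ is strictly increasing for nonlinear convex $f$ and strictly decreasing for nonlinear concave $f$. This proves Eq.~(\ref{main}). The levels of $V(|x|)$ on the whole line are given by $\theta(0,E)=j\pi/2$ with $j=0,1,\dots$, so the same function $\gamma$ proves that case too.

\medskip
We can now compare free fall with the square well at every quantum number. A higher power is a nonlinear convex function of a lower one. Hence {\em for all $n>k$ the ratio $\varepsilon_n(p)/\varepsilon_k(p)$ increases strictly with $p$ on $(0,\infty)$.} Its limits follow from the min--max principle. A wall at $x=L$ gives $\varepsilon_n(p)\le n^2\pi^2/L^2+L^p$, and Hardy's inequality gives $\varepsilon_1(p)\ge\min_x(\frac14x^{-2}+x^p)\ge2^{-p}$. Thus $\varepsilon_n(p)\to1$ as $p\to0$. As $p\to\infty$, the same upper bound with $L<1$, and comparison with a step of height $L^p$ at $x=L>1$, give $\varepsilon_n(p)\to n^2\pi^2$. The ratio therefore rises through the values
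\begin{equation}
1<\frac{\lambda_n}{\lambda_k}<\frac{4n-1}{4k-1}<\frac{n^2}{k^2},
\label{chain}
\end{equation}
which belong to $p\to0$, $p=1$, $p=2$ and $p\to\infty$. The ordering suggested by the semiclassical law $\varepsilon_n(p)\propto n^{2p/(p+2)}$ \cite{QR} thus holds exactly, down to the ground state.

For a smooth potential the result can be stated in terms of the rate of climb. Let $V(0)=0$ and $V'>0$ for $x>0$. Then $V$ is convex in $x^p$ precisely when $1+xV''/V'\ge p$, and concave when the inequality is reversed. If
\[
0<p_-\le1+xV''/V'\le p_+\qquad(x>0),
\]
Eq.~(\ref{main}) gives
\begin{equation}
\frac{\varepsilon_n(p_-)}{\varepsilon_k(p_-)}\le\frac{E_n}{E_k}\le\frac{\varepsilon_n(p_+)}{\varepsilon_k(p_+)}<\frac{n^2}{k^2}.
\label{twosided}
\end{equation}
Both bounds on $E_n/E_k$ are attained, by the two pure powers. For each such class, Eq.~(\ref{twosided}) replaces the square-well bound of Refs.~\cite{AB,HK} by the best possible constant and adds the best possible lower bound.

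As an example, let an atom above a mirror feel both gravity and a harmonic trap centered on the surface, so that the potential is $mgz+\frac12m\omega^2z^2$. For all positive $m$, $g$ and $\omega$ its level ratios lie strictly between $\lambda_n/\lambda_k$ and $(4n-1)/(4k-1)$. In particular $1.748<E_2/E_1<7/3$, whereas the square-well bound is $4$. On the whole line, the choice $p=2$ shows that $E_j/(2j+1)$ increases strictly with $j=0,1,\dots$ for every anharmonic potential that is a convex function of $x^2$ of the form (\ref{pot}).

Equation (\ref{main}) also provides a test of a power law that needs neither the mass nor the strength of the force. Among potentials (\ref{pot}) with convex or concave $f$, a single ratio equal to $\varepsilon_n(p)/\varepsilon_k(p)$ forces the potential to be a multiple of $z^p$. The sign of any deviation tells which way $f$ bends. The test assumes a hard mirror, with energies measured from the potential at its surface, and it applies unchanged to the $S$ states of a central potential.

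\end{document}
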